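\documentclass[a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Cat}{\mathrm{Cat}_{\infty}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
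\newcommand{\cT}{\mathcal{T}}
\newcommand{\IK}{\mathcal{IK}}
\newcommand{\CsSS}{\mathcal{CSS}_{+}}
\newcommand{\Simp}{\mathbf{\Delta}}
\newcommand{\del}{\partial}

\title{Quasi-unital inner Kan spaces as covers of nerves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Oldervoll proved that quasi-unital inner Kan spaces model $\infty$-categories, compatibly with fibrant limits, exponentials and slices. We give a short proof that uses only the standard theory of quasi-categories and complete Segal spaces. It rests on a direct argument that these objects are exactly the semi-simplicial spaces admitting a trivial fibration to the nerve of an $\infty$-category. Harpaz's theorem on complete semi-Segal spaces, an input to the original proof, becomes a corollary.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about recovering an $\infty$-category from a semi-simplicial object, which records composition but has no chosen identities. For semi-simplicial sets, the problem was solved for Kan complexes in \cite{RS,McC}, and for quasi-categories in \cite{Ste,Tan,Hen,Sat}. For semi-simplicial spaces satisfying the Segal condition it was solved in \cite{Har}; see also \cite{Hau}. Oldervoll \cite{Old} found a common generalization, in which inner horns need only have fillers up to homotopy. It is used in \cite{HO} to construct $\infty$-categories of flow categories. Our purpose is to give a short proof of the main theorem of \cite{Old}.

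The theorem involves three $\infty$-categories, all defined in Section~\ref{sec:prelim}. The objects of $\IK_{qu}$ are the semi-simplicial spaces with inner horn fillers and an idempotent equivalence at each vertex. In $\IK_{+}$ the equivalences are instead specified by a marking. The reflective subcategory $\CsSS\subset\IK_{+}$ of complete semi-Segal spaces is obtained by asking that fillers be unique.

\begin{theorem}[{\cite[Theorem 1.3]{Old}}]\label{thm:main}
There are equivalences $\IK_{qu}\simeq\IK_{+}$ and $\CsSS\simeq\Cat$, and the resulting functor
\[
\cT\colon \IK_{qu}\simeq\IK_{+}\longrightarrow\CsSS\simeq\Cat
\]
is a localization at the trivial fibrations. It preserves
\begin{enumerate}
\item pullbacks along fibrations;
\item limits of Reedy fibrant diagrams indexed by inverse categories;
\item the exponentials $X^{J}$, for every semi-simplicial set $J$;
\item the slices $X_{p/}$ and $X_{/p}$, for every map $p\colon J\to X$ from a semi-simplicial set.
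\end{enumerate}
\end{theorem}

A fibration here is an inner fibration along which equivalences lift. This covers the marked inner fibrations of \cite{Old}. The condition on equivalences cannot be dropped; see Remark~\ref{rem:fibration}.

Write $N\cC$ for the semi-simplicial space $[n]\mapsto\Map([n],\cC)$, and $\Map^{\eq}$ for spaces of maps that preserve equivalences. We deduce all of Theorem~\ref{thm:main} from the following statement.

\begin{theorem}\label{thm:cover}
The following conditions on a semi-simplicial space $X$ are equivalent.
\begin{enumerate}
\item[(i)] $X$ is a quasi-unital inner Kan space.
\item[(ii)] $X$ is an inner Kan space, and every vertex is the source of an equivalence.
\item[(iii)] There is an $\infty$-category $\cC$ and a trivial fibration $u\colon X\to N\cC$.
\end{enumerate}
For any $u$ as in (iii) and any $\infty$-category $\cD$, composition with $u$ is an equivalence $\Map(\cC,\cD)\to\Map^{\eq}(X,N\cD)$.
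\end{theorem}

Thus one computes $\cT X$ by exhibiting any trivial fibration from $X$ to a nerve, and the four preservation statements become lifting arguments. Theorem~\ref{thm:cover} has two ingredients. The universal property comes from the contractibility of hypercovers of a point. To construct $u$, we cover $X$ by a quasi-category, using one explicit sequence of horn fillings, and then descend along the cover.

The proof in \cite{Old} runs in the other direction. There $\cT$ is constructed by realizing a marked bi-semi-simplicial space, and is controlled by theorems that commute realization with pullbacks and inverse limits. That proof also uses the weak model structure and pushout-product theorem of \cite{Hen}, the construction of degeneracies in \cite{Ste}, and the monoidal comparison theorem of \cite{Har}. We use none of these, and no result of \cite{Old}.

Several ideas below come from earlier work. That the unit of the localization is a trivial fibration is shown in \cite[\S4]{Old}, and our treatment of slices follows the use of this fact in \cite[\S5]{Old}. The formal properties of trivial fibrations that we need also appear there. For the semi-simplicial set underlying a quasi-category, the universal property in Theorem~\ref{thm:cover} is the localization theorem of \cite{Tan}. We borrow its reduction to a simplex, part of a method credited there to Lurie. Lemma~\ref{lem:extension} is a variant of the results of \cite{Hen,Sat} that freely adding degeneracies is a weak equivalence. The device of filling horns one dimension higher than needed occurs in \cite{McC,Ste}, and units are obtained from cones in \cite{Sat}.

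\subsection*{Organization}
\begin{itemize}
\item Section~\ref{sec:prelim} contains the definitions and the standard facts we rely on.
\item Section~\ref{sec:recognition} proves the universal property of a trivial fibration over a nerve.
\item Section~\ref{sec:existence} proves Theorem~\ref{thm:cover} and constructs the localization.
\item Section~\ref{sec:limits} treats limits, exponentials and slices.
\item Section~\ref{sec:marked} compares the three models and completes the proof of Theorem~\ref{thm:main}.
\end{itemize}

\section{Semi-simplicial spaces and nerves}\label{sec:prelim}

We mostly follow the notation of \cite{Old}. Let $\Simp_{s}\subset\Simp$ be the subcategory of injections. Let $ss\cS$ and $s\cS$ be the $\infty$-categories of presheaves of spaces on $\Simp_s$ and $\Simp$. The restriction functor $\cF\colon s\cS\to ss\cS$ preserves limits and colimits. Its left adjoint $\cL$ carries the semi-simplicial simplices, boundaries and horns $\Delta^n_s$, $\del\Delta^n_s$, $\Lambda^n_{i,s}$ to the simplicial ones. We write $T=\cF\Delta^0$ for the terminal object and $X(K)=\Map(K,X)$.

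Sets are regarded as discrete spaces. Coproducts, pushouts along injections and increasing unions of semi-simplicial sets remain colimits in $ss\cS$. A map of spaces is called \emph{surjective} if it is so on $\pi_0$. Lifts and extensions are meant in the $\infty$-categorical sense, so $X\to Y$ lifts against $K\to L$ when $X(L)\to X(K)\times_{Y(K)}Y(L)$ is surjective.

\begin{definition}
Let $X$ be a semi-simplicial space.
\begin{enumerate}
\item $X$ is an \emph{inner Kan space} if every inner horn in $X$ has a filler.
\item An edge $f$ is an \emph{equivalence} if, for $n\geq2$, every horn $\Lambda^n_{0,s}\to X$ with first edge $f$ and every horn $\Lambda^n_{n,s}\to X$ with last edge $f$ has a filler. The equivalences form a union of components $X_1^{\eq}\subset X_1$.
\item An edge $f$ is \emph{idempotent} if its endpoints lie in the same component of $X_0$, and some $2$-simplex has all three edges in the component of $f$.
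\item An inner Kan space is \emph{quasi-unital} if there is an idempotent equivalence at each vertex. These objects and the maps preserving idempotent equivalences form the subcategory $\IK_{qu}\subset ss\cS$.
\end{enumerate}
\end{definition}

A \emph{marking} of $X$ is a union of components of $X_1$. Marked semi-simplicial spaces and the maps preserving markings form an $\infty$-category $ss\cS_+$. Its limits are formed in $ss\cS$, an edge being marked when all its projections are. We write $X^{\natural}$ for $X$ marked by $X_1^{\eq}$.

\begin{definition}\label{def:marked}
Let $J_{JL}$ consist of the following maps in $ss\cS_+$:
\begin{enumerate}
\item the unmarked inner horn inclusions;
\item for $n\geq1$, the inclusion $\Lambda^n_{0,s}\subset\Delta^n_s$ with the first edge marked, and the inclusion $\Lambda^n_{n,s}\subset\Delta^n_s$ with the last edge marked;
\item the map from $\Delta^3_s$ with $02$ and $13$ marked to $\Delta^3_s$ with all edges marked.
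\end{enumerate}
The full subcategories $\IK_+$ and $\CsSS$ of $ss\cS_+$ consist of those $X$ for which $\Map(-,X)$ carries these maps to surjections and to equivalences, respectively. Extension along the third map is the \emph{2-out-of-6 property}.
\end{definition}

For semi-simplicial sets $J$ and $K$, the geometric product $K\otimes J$ \cite{RS} and the join $J\star K$ consist of the nondegenerate simplices of $\cL K\times\cL J$ and $\cL J\star\cL K$. Both operations preserve injections, and $\cL$ carries them to the product and the join. Exponentials and slices are determined by
\begin{equation}\label{eq:adjoints}
X^J(K)\simeq X(K\otimes J),\qquad X_{p/}(K)\simeq X(J\star K)\times_{X(J)}\{p\},
\end{equation}
and dually for $X_{/p}$.

Let $N_{\Delta}\cC$ be the simplicial space $[n]\mapsto\Map([n],\cC)$, so that $N=\cF N_\Delta$. Both nerves preserve limits. Apart from generalities on limits, colimits and adjunctions, we use the following standard facts. In them $Q$ is a quasi-category representing $\cC$, and $(-)^{\simeq}$ denotes the maximal Kan subcomplex.
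\begin{enumerate}
\item[(N1)] The functor $N_\Delta$ is fully faithful and takes values in complete Segal spaces \cite{Rez,JT}. In particular, a surjection $[m]\to[k]$ identifies $\Map([k],\cC)$ with the components of $\Map([m],\cC)$ consisting of the functors that invert the collapsed edges.
\item[(N2)] We have $\Map(K,N_\Delta\cC)\simeq\Fun(K,Q)^{\simeq}$, naturally in the simplicial set $K$ \cite{JT}. The right hand side carries injections to Kan fibrations \cite[\S3.1.3]{HTT}.
\item[(N3)] The equivalences of $N\cC$ are the invertible morphisms of $\cC$. A horn in $N\cC$ of dimension $n\geq2$ has a contractible space of fillers if it is inner, or a $\Lambda^n_{0,s}$ with invertible first edge, or a $\Lambda^n_{n,s}$ with invertible last edge \cite{Joy}, \cite[1.2.4.3, \S3.1.3]{HTT}. By (N1), both face maps $(N\cC)_1^{\eq}\to(N\cC)_0$ are therefore equivalences.
\item[(N4)] For $p\colon K\to Q$, the space $\Map([n],\cC_{p/})$ is naturally the fiber over $p$ of $\Fun(K\star\Delta^n,Q)^{\simeq}\to\Fun(K,Q)^{\simeq}$, and dually \cite[4.2.1.2, 4.2.1.5]{HTT}.
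\end{enumerate}

\begin{definition}
A map in $ss\cS$ is a \emph{trivial fibration} if it lifts against $\del\Delta^n_s\subset\Delta^n_s$ for all $n\geq0$. A \emph{presentation} of $X$ is a trivial fibration $X\to N\cC$.
\end{definition}

Trivial fibrations are closed under composition and base change. By attaching cells, they lift against all injections of semi-simplicial sets.

\begin{lem}\label{lem:trivial}
Let $p\colon X\to Y$ be a trivial fibration.
\begin{enumerate}
\item If $q\colon Y\to Z$ is a map such that $qp$ is a trivial fibration, then $q$ is a trivial fibration.
\item $X$ is an inner Kan space if and only if $Y$ is. An edge $f$ of $X$ is an equivalence if and only if $p(f)$ is.
\end{enumerate}
\end{lem}
\begin{proof}
Given a lifting problem for $q$, lift its map $\del\Delta^n_s\to Y$ to $X$, solve the resulting problem for $qp$, and apply $p$. This proves (1). For (2), a horn in $X$ has a filler exactly when its image in $Y$ does. Moreover, every horn in $Y$ lifts to $X$, and we may prescribe the lift of one edge.
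\end{proof}

\begin{lem}\label{lem:quasicat}
If a quasi-category $Q$ represents $\cC$, then the inclusions of vertices $Q_n\to\Fun(\Delta^n,Q)^{\simeq}$ define a presentation $\cF Q\to N\cC$.
\end{lem}
\begin{proof}
By (N2), a lifting problem is a point in the homotopy fiber of the Kan fibration $\Fun(\Delta^n,Q)^{\simeq}\to\Fun(\del\Delta^n,Q)^{\simeq}$ over a vertex. Such a point is connected to a vertex of the strict fiber, which is a solution.
\end{proof}

\section{Trivial fibrations over a nerve}\label{sec:recognition}

In this section we prove the universal property of presentations. We start from the well-known fact that hypercovers of a point are contractible (compare \cite[\S A.5.3]{SAG}), and include its proof.

\begin{lem}\label{lem:hypercover}
If $Z\to T$ is a trivial fibration, then $\Vert Z\Vert=\colim_{\Simp_s^{\op}}Z$ is contractible.
\end{lem}
\begin{proof}
If $Z$ is a semi-simplicial set, it is a retract of the cone $Z\star\Delta^0_s$, and the claim follows. In general, represent $Z$ by a Reedy fibrant diagram of simplicial sets. Its matching maps are Kan fibrations that are surjective on $\pi_0$, hence on $m$-simplices for each $m$. So the first case applies to each semi-simplicial set $Z^m\colon[n]\mapsto(Z_n)_m$, and $\Vert Z\Vert\simeq\colim_{[m]\in\Simp^{\op}}\Vert Z^m\Vert$ is contractible.
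\end{proof}

\begin{lem}\label{lem:cofinal}
Let $u\colon X\to\cF\Delta^n$ be a trivial fibration. Let $\cE=(\Simp_s)_{/X}$ be the $\infty$-category of simplices of $X$, and $\cP$ the poset of nonempty subsets of $[n]$. The functor $\im\colon\cE\to\cP$ sending an $m$-simplex $\sigma$ to the image of $u\sigma\colon[m]\to[n]$ is cofinal.
\end{lem}
\begin{proof}
By Quillen's Theorem A \cite[4.1.3.1]{HTT}, we must show for each $S\in\cP$ that the full subcategory $\cE_S$ of those $\sigma$ with $S\subset\im\sigma$ is weakly contractible.

A simplex $[m]\to[n]$ of $\cF\Delta^n$ is determined by its fibers $[a_0],\dots,[a_n]$, where $a_i\geq-1$. A face inclusion is a tuple of injections between the fibers. The space of simplices of $X$ over this simplex is
\[
X[a_0,\dots,a_n]=\Map_{/\cF\Delta^n}(\Delta^{a_0}_s\star\dots\star\Delta^{a_n}_s,X),\qquad \Delta^{-1}_s=\emptyset .
\]
This formula defines a presheaf on all tuples, with $X[-1,\dots,-1]=\ast$. The classifying space of $\cE_S$ is its colimit over the tuples with $a_i\geq0$ for $i\in S$ \cite[3.3.4.6]{HTT}. We compute this colimit one variable at a time. It suffices to show that, with the other variables fixed, the natural map
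\[
\colim_{a_i}X[\dots,a_i,\dots]\longrightarrow X[\dots,-1,\dots]
\]
is an equivalence.

For $i\notin S$ this holds because $[-1]$ is terminal in the indexing category. For $i\in S$, let $A$ and $B$ be the joins of the factors before and after the $i$th. The fiber of our map over a point $z\colon A\star B\to X$ is $\Vert Z\Vert$, where $Z_k$ is the space of extensions of $z$ to $A\star\Delta^k_s\star B$ over $\cF\Delta^n$. Since $u$ lifts against $A\star\del\Delta^k_s\star B\subset A\star\Delta^k_s\star B$, the map $Z\to T$ is a trivial fibration. Now apply Lemma~\ref{lem:hypercover}.
\end{proof}

\begin{prop}\label{prop:recognition}
For every presentation $u\colon X\to N\cC$ and every $\infty$-category $\cD$, composition with $u$ is an equivalence $\Map(\cC,\cD)\to\Map^{\eq}(X,N\cD)$.
\end{prop}
\begin{proof}
More generally, let $Y$ be a simplicial space and $u\colon X\to\cF Y$ a trivial fibration. Call an edge of $X$ \emph{vertical} if its image is in the component of a degenerate edge. Write $\Map^{v}$ for the space of maps sending vertical edges to equivalences. We claim that
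\begin{equation}\label{eq:vertical}
\Map(Y,N_\Delta\cD)\longrightarrow\Map^{v}(X,N\cD)
\end{equation}
is an equivalence. For $Y=N_\Delta\cC$ this is the proposition, by (N1), (N3) and Lemma~\ref{lem:trivial}(2).

Write $Y$ as the colimit of its simplices $\Delta^n\to Y$. As colimits in $ss\cS$ are universal, $X$ is the colimit of the pullbacks $X\times_{\cF Y}\cF\Delta^n$. The vertical edges of $X$ are exactly the images of the vertical edges of these pullbacks. So \eqref{eq:vertical} is the limit of the corresponding maps for the pullbacks, and we may assume $Y=\Delta^n$.

Now $\Map(X,N\cD)$ is the limit of the spaces $\Map([m],\cD)$ over all $\sigma\colon\Delta^m_s\to X$. A point lies in $\Map^v$ exactly when each of its components inverts the edges collapsed by $[m]\to\im\sigma$. By (N1), the map \eqref{eq:vertical} is therefore
\[
\Map([n],\cD)\longrightarrow\lim_{\sigma\in\cE^{\op}}\Map(\im\sigma,\cD).
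\]
This is an equivalence by Lemma~\ref{lem:cofinal}, since $[n]$ is terminal in $\cP$.
\end{proof}

\section{Quasi-unital inner Kan spaces}\label{sec:existence}

We now construct presentations. We begin with one case of the 2-out-of-3 property, proved by the usual argument with slices (compare \cite[2.4.1.7]{HTT}).

\begin{lem}\label{lem:twoofthree}
Let $\sigma$ be a $2$-simplex of an inner Kan space $X$. If its edges $02$ and $12$ are equivalences, then so is its edge $01$.
\end{lem}
\begin{proof}
For $K\subset\Delta^2_s$, write $X_{K/}$ and $X_{/K}$ for the slices at $\sigma|_K$. Call $K\subset L$ \emph{good} if $X_{L/}\to X_{K/}$ and $X_{/L}\to X_{/K}$ are trivial fibrations. Good inclusions are closed under composition and pushout.

For a horn $\Lambda^k_{j,s}\subset\Delta^k_s$ in a face of $\Delta^2_s$, lifting these two maps against $\del\Delta^m_s\subset\Delta^m_s$ amounts to filling horns $\Lambda^{k+m+1}_{j,s}$ and $\Lambda^{k+m+1}_{j+m+1,s}$ in $X$. The first is inner unless $j=0$, and the second is inner unless $j=k$. Hence an edge is an equivalence if and only if the inclusions of both its endpoints are good. Likewise $\Lambda^2_{1,s}\subset\Delta^2_s$ is good, and so is $\Lambda^2_{2,s}\subset\Delta^2_s$ because $12$ is an equivalence. So every step in the chains
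\[
\{i\}\subset i2\subset\Lambda^2_{2,s}\subset\Delta^2_s\quad(i=0,1),\qquad 01\subset\Lambda^2_{1,s}\subset\Delta^2_s
\]
is good. By Lemma~\ref{lem:trivial}(1), both inclusions $\{i\}\subset01$ are good.
\end{proof}

For a simplicial set $K$, call a map $\cF K\to X$ \emph{unital} if it sends the degenerate edges of $K$ to equivalences.

\begin{lem}\label{lem:extension}
Let $X$ be an inner Kan space in which every vertex is the source of an equivalence. Any map $\phi\colon\cF\del\Delta^n\cup\Delta^n_s\to X$ that is unital on $\cF\del\Delta^n$ extends to a unital map $\cF\Delta^n\to X$.
\end{lem}
\begin{proof}
We write the simplices of $\cF\Delta^n$ as nonempty weakly increasing words in the letters $0,\dots,n$. Faces are obtained by deleting letters, and $\cF\del\Delta^n$ consists of the words that omit some letter.

First let $n=0$. We extend $\phi$ over the cone $T\star\Delta^0_s$, whose simplices are the words $0^k$ and $0^kc$ for a new letter $c$. Send $0c$ to an equivalence with source $\phi(0)$. For $k=2,3,\dots$ in turn, adding $0^kc$ together with its face $0^k$ amounts to filling a horn $\Lambda^k_{k,s}$ with last edge $0c$, which is possible. Lemma~\ref{lem:twoofthree}, applied to $00c$, shows that the restriction to $T$ is unital.

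Now let $n\geq1$. All degenerate edges lie in $\cF\del\Delta^n$, so any extension is unital. Let $K_i$ be the union of $\cF\del\Delta^n$ with the words in which no letter $\geq i$ is repeated. Then $K_0$ is the domain of $\phi$ and $K_{n+1}=\cF\Delta^n$, so it suffices to extend $\phi$ from $K_i$ to $K_{i+1}$.

Insert a new letter $c$ immediately after $i$ in the alphabet, and let $r$ be the substitution $c\mapsto i$. Let $B$ consist of the weakly increasing words with at most one $c$ that $r$ carries into $K_{i+1}$, and put
\[
A=K_i\cup r^{-1}(\cF\del\Delta^n)\subset B .
\]
Since $r(A)\subset K_i$, the map $\phi r\colon A\to X$ is defined, and it agrees with $\phi$ on $K_i$. As $K_{i+1}\subset B$, it is enough to extend $\phi r$ to $B$.

Let $z$ be the word $(i+1)\cdots n$. Let $w$ range over the words whose set of letters is exactly $\{0,\dots,i-1\}$. (So $w$ is empty if $i=0$, and $z$ is empty if $i=n$.) The simplices of $B$ outside $A$ fall into disjoint pairs $(\sigma_{w,k},\tau_{w,k})$ with $k\geq1$, where
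\[
\sigma_{w,k}=w\,i^k c\,z,\qquad
\tau_{w,k}=\begin{cases} w\,c\,z & k=1,\\ w\,i^k z & k\geq2.\end{cases}
\]
Exactly one deletion of a letter turns $\sigma_{w,k}$ into $\tau_{w,k}$. Every other deletion gives a word of $A$ or a shorter word $\sigma_{w',k'}$. If we add the pairs in order of length, each step is therefore a pushout of a horn inclusion of dimension at least $n+1\geq2$.

This horn is inner unless the deleted letter is the first or last letter of $\sigma_{w,k}$. In those cases it is a $0$-horn with first edge $ic$, or a last horn with last edge $ic$. The edge $ic$ lies in $A$ and is sent to the equivalence $\phi(ii)$. So all these horns can be filled in $X$.
\end{proof}

\begin{prop}\label{prop:existence}
An inner Kan space $X$ in which every vertex is the source of an equivalence has a presentation.
\end{prop}
\begin{proof}
We first build a simplicial set $Q$ and a unital map $q\colon\cF Q\to X$ by induction over skeleta, starting from $\emptyset$. Suppose they are given on the $(n-1)$-skeleton. For each map $b$ from $\del\Delta^n$ to this skeleton, choose a point in each component of the fiber of $X_n\to X(\del\Delta^n_s)$ over $qb|_{\del\Delta^n_s}$. For each chosen point, attach an $n$-simplex along $b$. The point and $qb$ define a map $\cF\del\Delta^n\cup\Delta^n_s\to X$, and Lemma~\ref{lem:extension} extends $q$ over the new copy of $\cF\Delta^n$.

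Every map $\del\Delta^n\to Q$ lands in the $(n-1)$-skeleton, so $q$ is a trivial fibration by construction. By Lemma~\ref{lem:trivial}(2), $Q$ is a quasi-category. Lemma~\ref{lem:quasicat} gives a presentation $v\colon\cF Q\to N\cC$.

It remains to descend $v$ to $X$. Let $Z^\bullet$ be the \v{C}ech nerve of $q$, so $Z^k$ is the $(k+1)$-fold fiber product of $\cF Q$ over $X$. Its colimit is $X$, because $q$ is levelwise surjective. Each $Z^k\to X$ is a trivial fibration, so the structure maps of $Z^\bullet$ preserve equivalences. We obtain a cosimplicial space
\[
M^\bullet=\Map^{\eq}(Z^\bullet,N\cC),\qquad \lim M^\bullet\subset\Map(X,N\cC).
\]
Every projection $\pi\colon Z^k\to Z^0$ is a trivial fibration. Proposition~\ref{prop:recognition}, applied to $v$ and to $v\pi$, shows that $\pi^*\colon M^0\to M^k$ is an equivalence. Hence all structure maps of $M^\bullet$ are equivalences, and $\lim M^\bullet\simeq M^0$. The point $v\in M^0$ thus gives a map $u\colon X\to N\cC$ with $uq\simeq v$. It is a trivial fibration by Lemma~\ref{lem:trivial}(1).
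\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Clearly (i) implies (ii), and (ii) implies (iii) by Proposition~\ref{prop:existence}. Given (iii), $X$ is an inner Kan space by Lemma~\ref{lem:trivial}(2). For a vertex $x$, lift the constant map $T\to N\cC$ at $u(x)$ to a map $T\to X$ through $x$. Its edge is idempotent, and is an equivalence by the same lemma. This proves (i). The last assertion is Proposition~\ref{prop:recognition}.
\end{proof}

\begin{rem}
In general $X$ itself has no degeneracies, which answers a question raised in \cite[\S1]{Old}. Let $X$ be the $1$-coskeletal semi-simplicial space with $X_0=S^1$ and $X_1=\ast$. Its matching maps are surjective, so $X\to T=N[0]$ is a presentation. But $X_0$ is not a retract of $X_1$.
\end{rem}

The next lemma identifies the morphisms of $\IK_{qu}$, and later the objects of $\IK_+$.

\begin{lem}\label{lem:marking}
Let $X\in\IK_{qu}$ carry a marking with the 2-out-of-6 property, such that every vertex is the source of a marked equivalence. Then every equivalence is marked.
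\end{lem}
\begin{proof}
Choose a presentation $X\to N\cC$. Given an equivalence $f\colon x\to y$, choose marked equivalences out of $x$ and $y$. Together with $f$ they define a map to $X$ from the tree $01\cup02\cup13\subset\Delta^3_s$, where $01$ is sent to $f$. The image of this contractible diagram in $\cC$ lies in the groupoid $\cC^{\simeq}$, so it extends over $\Delta^3_s$. Lift the extension to $X$ relative to the tree, and apply 2-out-of-6.
\end{proof}

\begin{cor}\label{cor:localization}
The morphisms of $\IK_{qu}$ are exactly the maps preserving equivalences. The functor $N\colon\Cat\to\IK_{qu}$ is fully faithful, and has a left adjoint $\cT$ with the following properties.
\begin{enumerate}
\item Each unit map $u_X\colon X\to N\cT X$ is a presentation.
\item The adjunct $\cT X\to\cC$ of any presentation $X\to N\cC$ is an equivalence.
\item $\cT$ is a localization at the trivial fibrations.
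\end{enumerate}
\end{cor}
\begin{proof}
The equivalences of any $Y\in\IK_{qu}$ are detected by a presentation, so they have the 2-out-of-6 property. Given $f\colon X\to Y$ in $\IK_{qu}$, Lemma~\ref{lem:marking} applied to the marking $f^{-1}(Y_1^{\eq})$ shows that $f$ preserves equivalences. The converse holds because all maps preserve idempotents.

Theorem~\ref{thm:cover} now says that every object has a presentation, and that every presentation is a universal arrow to $N$. This gives $\cT$, (1) and (2). Applying (2) to the identity of $N\cC$ shows that $N$ is fully faithful.

It follows that $\cT$ is a localization at the class of all maps it inverts \cite[5.2.7.12]{HTT}. This class contains each trivial fibration $p\colon X\to Y$, by (2) applied to $u_Yp$. Conversely, a functor that inverts trivial fibrations inverts the unit maps. By naturality of the unit, it inverts every map that $\cT$ inverts. This proves (3).
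\end{proof}

\section{Limits, slices and functor categories}\label{sec:limits}

By Corollary~\ref{cor:localization}(2), to evaluate $\cT$ on a construction it suffices to find a presentation of it. For exponentials and slices this is immediate.

\begin{cor}\label{cor:slices}
Let $X\in\IK_{qu}$, and let $J$ be a semi-simplicial set. Then $X^J$ lies in $\IK_{qu}$, as do $X_{p/}$ and $X_{/p}$ for every $p\colon J\to X$. Writing $\bar p\colon\cL J\to\cT X$ for the diagram determined by $u_Xp$, there are natural equivalences
\[
\cT(X^J)\simeq\Fun(\cL J,\cT X),\qquad \cT(X_{p/})\simeq(\cT X)_{\bar p/},\qquad \cT(X_{/p})\simeq(\cT X)_{/\bar p}.
\]
The last two commute with the projections to $\cT X$.
\end{cor}
\begin{proof}
By \eqref{eq:adjoints}, (N2) and (N4), the unit induces natural maps
\[
X^J\to(N\cT X)^J\simeq N\Fun(\cL J,\cT X),\qquad
X_{p/}\to(N\cT X)_{u_Xp/}\simeq N\bigl((\cT X)_{\bar p/}\bigr),
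\]
the second lying over $u_X$. They are trivial fibrations, because $u_X$ lifts against the injections $\del\Delta^n_s\otimes J\subset\Delta^n_s\otimes J$ and $J\star\del\Delta^n_s\subset J\star\Delta^n_s$. The case of $X_{/p}$ is dual.
\end{proof}

\begin{definition}\label{def:fibration}
A map $f\colon X\to Y$ that preserves equivalences is a \emph{fibration} if it lifts against the inner horn inclusions and the map
\[
(d_0,f)\colon X_1^{\eq}\to X_0\times_{Y_0}Y_1^{\eq}
\]
is surjective.
\end{definition}

\begin{rem}\label{rem:fibration}
The limit statements in \cite[\S4]{Old} concern \emph{marked inner fibrations}, the maps that lift against $J_{JL}$. Between objects of $\IK_+$ these are fibrations in our sense, by Proposition~\ref{prop:marked}. It is asserted in \cite[\S6]{Old} that every inner fibration in $\IK_{qu}$ gives a marked inner fibration, but this fails for the horns of dimension one. In fact Theorem~\ref{thm:main}(1) would be false for mere inner fibrations. Let $E$ be the ordinary nerve of the contractible groupoid on two objects. The two maps $T\to\cF E$ are inner fibrations with empty pullback, while $\cT(T)$ and $\cT(\cF E)$ are terminal.
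\end{rem}

\begin{lem}\label{lem:acyclic}
Let $g\colon X\to P$ be a fibration and $h\colon P\to N\cC$ a map. If $h$ and $hg$ are trivial fibrations, then so is $g$.
\end{lem}
\begin{proof}
Consider a lifting problem given by $b\colon\del\Delta^n_s\to X$ and $\tau\colon\Delta^n_s\to P$. Identify $\Delta^n_s$ with the face of $\Delta^{n+1}_s$ opposite the vertex $1$. It meets $\Lambda^{n+1}_{1,s}$ in $\del\Delta^n_s$, and their union is $\del\Delta^{n+1}_s$. The degenerate simplex $s_0(h\tau)\colon\Delta^{n+1}_s\to N\cC$ extends $h\tau$, and we work over it.

Use $hg$ to extend $b$ to $b'\colon\Lambda^{n+1}_{1,s}\to X$. Then use $h$ to extend $gb'\cup\tau$ to $\tau'\colon\Delta^{n+1}_s\to P$. Finally, lift $\tau'$ along $g$ relative to $b'$. This is possible for $n\geq1$ because the horn is inner. It is possible for $n=0$ because $\tau'$ lies over an identity, and so is an equivalence. The restriction of the lift to $\Delta^n_s$ solves the problem.
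\end{proof}

\begin{prop}\label{prop:gap}
Consider a commutative square
\[
\begin{tikzcd}
X \arrow[r] \arrow[d,"f"'] & N\cC \arrow[d,"NG"] \\
Y \arrow[r] & N\cD
\end{tikzcd}
\]
whose rows are presentations. If $f$ is a fibration, then the induced map $g\colon X\to P=Y\times_{N\cD}N\cC$ is a trivial fibration.
\end{prop}
\begin{proof}
The projection $P\to N\cC$ is a trivial fibration by base change. By Lemma~\ref{lem:acyclic}, it suffices to show that $g$ is a fibration. Lemma~\ref{lem:trivial}(2) shows that $g$ preserves equivalences, and that $P_1^{\eq}=Y_1^{\eq}\times_{(N\cD)_1^{\eq}}(N\cC)_1^{\eq}$. Applying (N3) to $\cC$ and $\cD$, we get
\[
P_1^{\eq}\simeq P_0\times_{Y_0}Y_1^{\eq},\qquad
P_n\simeq P(\Lambda^n_{i,s})\times_{Y(\Lambda^n_{i,s})}Y_n\quad(0<i<n).
\]
So the lifting problems of Definition~\ref{def:fibration} are the same for $g$ as for $f$.
\end{proof}

Let $F$ be a diagram in $\IK_{qu}$, with limit $\lim F$ formed in $ss\cS$, and suppose that
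\begin{equation}\label{eq:limit}
\lim F\longrightarrow\lim N\cT F\simeq N(\lim\cT F)
\end{equation}
is a trivial fibration. Then $\lim F$ lies in $\IK_{qu}$. An edge of it is an equivalence exactly when all its projections are, since this holds in $\lim\cT F$. So $\lim F$ is also the limit in $\IK_{qu}$, and $\cT$ preserves it by Corollary~\ref{cor:localization}(2).

\begin{cor}\label{cor:pullback}
Pullbacks along fibrations exist in $\IK_{qu}$, are computed in $ss\cS$, and are preserved by $\cT$.
\end{cor}
\begin{proof}
For a fibration $X\to Y$ and a morphism $Z\to Y$, the map \eqref{eq:limit} factors as
\[
Z\times_YX\longrightarrow Z\times_{N\cT Y}N\cT X\longrightarrow N\cT Z\times_{N\cT Y}N\cT X .
\]
The first map is a base change of the trivial fibration of Proposition~\ref{prop:gap}. The second is a base change of $u_Z$.
\end{proof}

A small category $\cI$ is \emph{inverse} if its objects have ordinal degrees that every non-identity morphism strictly lowers. For $F\colon\cI\to ss\cS$, the matching object $M_iF$ is the limit of $F$ over the category $\del_i\cI$ of non-identity morphisms $i\to j$. A diagram in $\IK_{qu}$ is \emph{Reedy fibrant} if each $F(i)\to M_iF$ is a fibration. Here, as for limits in $ss\cS_+$, an edge of $M_iF$ counts as an equivalence when all its projections are equivalences. The proof below shows that this agrees with the intrinsic notion.

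\begin{cor}\label{cor:reedy}
Limits of Reedy fibrant diagrams $F\colon\cI\to\IK_{qu}$ exist, are computed in $ss\cS$, and are preserved by $\cT$.
\end{cor}
\begin{proof}
Put $G=N\cT F$, and consider the maps $g_i\colon F(i)\to M_iF\times_{M_iG}G(i)$. If all $g_i$ are trivial fibrations, then so is $\lim F\to\lim G$. Indeed, a lifting problem for this map can be solved by transfinite induction on degree, since extending a solution from the lower degrees to the object $i$ is a lifting problem for $g_i$.

We show by induction on the degree of $i$ that $g_i$ is a trivial fibration. The category $\del_i\cI$ is inverse, and its relative matching map at $i\to j$ is $g_j$. By the previous paragraph applied to $\del_i\cI$, the map $M_iF\to M_iG\simeq N(M_i\cT F)$ is a presentation. In particular, the equivalences of $M_iF$ are detected by the projections. Proposition~\ref{prop:gap}, applied to the fibration $F(i)\to M_iF$, now shows that $g_i$ is a trivial fibration.
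\end{proof}

\section{Comparison with the marked models}\label{sec:marked}

It remains to identify $\cT$ with the composite in Theorem~\ref{thm:main}.

\begin{prop}\label{prop:marked}
The assignment $X\mapsto X^{\natural}$ is an equivalence $\IK_{qu}\to\IK_+$, whose inverse forgets the marking.
\end{prop}
\begin{proof}
Let $X\in\IK_{qu}$. Then $X^\natural$ fills the horns in $J_{JL}$ of dimension at least two by definition, and those of dimension one by quasi-unitality. It has the 2-out-of-6 property because $X$ has a presentation. So $X^\natural\in\IK_+$.

Conversely, an object of $\IK_+$ is an inner Kan space in which marked edges are equivalences and each vertex is the source of a marked edge. It is quasi-unital by Theorem~\ref{thm:cover}, and all its equivalences are marked by Lemma~\ref{lem:marking}. By Corollary~\ref{cor:localization}, the mapping spaces in both categories are the spaces $\Map^{\eq}$.
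\end{proof}

We also recover the theorem of Harpaz. By (N1), the functor below is his marked forgetful functor, which marks the components of the degenerate edges.

\begin{cor}[\cite{Har}]\label{cor:harpaz}
The functor $\cC\mapsto(N\cC)^\natural$ is an equivalence $\Cat\to\CsSS$.
\end{cor}
\begin{proof}
It lands in $\CsSS$ by (N3), and is fully faithful by Corollary~\ref{cor:localization}. Every object of $\CsSS$ has a presentation by Proposition~\ref{prop:marked}. It therefore suffices to show that a trivial fibration $p\colon W\to W'$ in $\CsSS$ is an equivalence.

The subcategory $\CsSS$ is closed under limits. Each of its morphisms lifts uniquely against $J_{JL}$, and so is a fibration. Apply Lemma~\ref{lem:acyclic} to the diagonal $W\to W\times_{W'}W$ and the presentation $W\times_{W'}W\to W\to N\cT W$. It shows that the diagonal of $p$ is again a trivial fibration in $\CsSS$. By iteration, each $p_n\colon W_n\to W_n'$ and all its iterated diagonals are surjective. Hence $p_n$ is an equivalence by Whitehead's theorem.
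\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The two equivalences are Proposition~\ref{prop:marked} and Corollary~\ref{cor:harpaz}. They identify the inclusion $\CsSS\subset\IK_+$ with $N$. The composite in the theorem is thus left adjoint to $N$, so it is the functor $\cT$ of Corollary~\ref{cor:localization}, which is a localization at the trivial fibrations. Statements (1) and (2) are Corollaries~\ref{cor:pullback} and~\ref{cor:reedy}. Statements (3) and (4) are Corollary~\ref{cor:slices}.
\end{proof}

\end{document}
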